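\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The mass-energy spiral for Einstein-Dirac equations]
{The mass-energy spiral for particlelike solutions of Einstein-Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finster, Smoller and Yau observed numerically that the particlelike solutions of the Einstein-Dirac equations with $n$ nodes trace a spiral in the plane of the fermion mass and energy. We prove that such a spiral exists for all but finitely many $n$. It is asymptotically logarithmic, with an explicit rate independent of $n$, and its center corresponds to a solution of infinite central redshift. At the central value of the mass there are infinitely many normalized solutions with $n$ nodes.
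\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the strong field regime of the Einstein-Dirac equations for two fermions in a static, spherically symmetric singlet state. F. Finster, J. Smoller and S.-T. Yau \cite{FSY} computed the particlelike solutions of these equations and discovered that their mass-energy diagram is a spiral. Our aim is to prove that this spiral exists.

For the metric $T^{-2}dt^2-A^{-1}dr^2-r^2g_{S^2}$, and for fermions of mass $m$ and energy $\omega$ with real radial components $\Phi_1,\Phi_2$, the equations are (see \cite{FSY})
\begin{align}
\sqrt A\,\Phi_1'&=\frac1r\Phi_1-(\omega T+m)\Phi_2,\label{e1}\\
\sqrt A\,\Phi_2'&=(\omega T-m)\Phi_1-\frac1r\Phi_2,\\
rA'&=1-A-16\pi\omega T^2|\Phi|^2,\\
2rA\frac{T'}{T}&=A-1-16\pi\omega T^2|\Phi|^2+\frac{32\pi}{r}T\Phi_1\Phi_2+16\pi mT(\Phi_1^2-\Phi_2^2).\label{e4}
\end{align}
A solution with $A,T>0$ is \emph{normalized} if
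\begin{equation}\label{norm}
\int_0^\infty|\Phi|^2\frac{T}{\sqrt A}\,dr=\frac1{4\pi},\qquad \lim_{r\to\infty}T=1,\qquad \lim_{r\to\infty}\frac r2(1-A)<\infty,
\end{equation}
and \emph{particlelike} if it is also regular at $r=0$. Its \emph{nodes} are the zeros of $\Phi_1$ in $(0,\infty)$, and $T(0)-1$ is its central redshift.

Particlelike solutions close to the Newtonian limit were constructed by Bird \cite{Bird}, Rota Nodari \cite{RN} and Stuart \cite{Stuart}. The spiral lies at the opposite end of the family. According to \cite[Sections 1 and 7]{FSY}, for every $n$ the points $(m,\omega)$ of the solutions with $n$ nodes wind around a limit, so that one value of $m$ carries infinitely many such solutions. Bakucz Can\'ario, Lloyd, Horne and Hooley \cite{BLHH} found an exact power law solution of the massless equations, and computed localized solutions of infinite redshift which approach it at the center. Oscillations around the power law were studied numerically in \cite{LHHD}. Boson stars display the same phenomenon \cite{FLP}, and their existence was proved by Bizo\'n and Wasserman \cite{BW}. Spirals have been established for fluid stars \cite{Makino}, \cite{HRU}, where there is no eigenvalue problem to solve. We know of no earlier proof for the Einstein-Dirac equations.

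We obtain the following result, in which
$$
\gamma=\sqrt{\frac{\sqrt{105}+1}{2}}=2.371\ldots
$$

\begin{thm}\label{main}
There is $n_0$ with the following property. For every $n\ge n_0$ there exist numbers $0<\omega_n<m_n$, linearly independent vectors $Z_1,Z_2\in\mathbb R^2$, and a continuous curve of particlelike solutions of (\ref{e1}-\ref{e4}) with $n$ nodes, along which $T(0)\to\infty$ and
\begin{equation}\label{spiral}
(m,\omega)=(m_n,\omega_n)+\frac{Z_1\cos(\gamma\ln T(0))+Z_2\sin(\gamma\ln T(0))+o(1)}{T(0)}.
\end{equation}
These solutions converge, locally uniformly on $(0,\infty)$, to a normalized solution for which $A\to1/3$ and $\omega_nrT\to\sqrt{2/3}$ as $r\to0$.

In particular, for $m=m_n$ there are infinitely many particlelike solutions with $n$ nodes, and the number of such solutions tends to infinity as $m\to m_n$. Moreover $m_n\to\infty$ and $\omega_n/m_n\to1$.
\end{thm}

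The spiral shrinks by the factor $e^{2\pi/\gamma}\approx14.1$ at each turn. Our $n_0$ is not explicit. For the remaining values of $n$, among them the ground state, the question stays open; Theorem \ref{glue} gives a sufficient condition which involves a single singular solution. We do not prove that the curve continues to the Newtonian limit.

Section \ref{sec} contains the proof. Its four subsections deal in turn with a rescaling of the equations, with the massless equations which govern the core, with the singular solutions, and with the branches that these generate.

\section{Spiral branches for Einstein-Dirac equations}\label{sec}
We take $mr$ as the new radial variable, still denoted by $r$, and we set
$$
V=\frac{\omega T}{m},\qquad a=\sqrt A,\qquad (\alpha,\beta)=4m\sqrt{\pi/\omega}\,(\Phi_1,\Phi_2).
$$
Equations (\ref{e1}-\ref{e4}) become the case $\nu=1$ of the system
\begin{equation}\label{sys}
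\left\{
\begin{array}{ll}
a\alpha_r=\alpha/r-(V+\nu)\beta,\qquad&M_r=\frac12V^2P,\\[4pt]
a\beta_r=(V-\nu)\alpha-\beta/r,&rV_r/V=-(y+\Pi)/(2a^2),
\end{array}
\right.
\end{equation}
where
$$
y=\frac{2M}r=1-a^2,\quad P=\alpha^2+\beta^2,\quad \Pi=V\Big((V-\nu)\alpha^2+(V+\nu)\beta^2-\frac{2\alpha\beta}r\Big).
$$
A solution with $\nu=1$ is \emph{localized} if, as $r\to\infty$, $(\alpha,\beta)$ decays exponentially, $M\to M_\infty<\infty$ and $V\to V_\infty\in(0,1)$. It gives a solution of (\ref{e1}-\ref{norm}) with
\begin{equation}\label{back}
m=\frac{\sqrt Q}2,\qquad \omega=mV_\infty,\qquad T=\frac V{V_\infty},\qquad Q=\int_0^\infty\frac{PV}a\,dr.
\end{equation}
We write
$$
(\alpha,\beta)=\sqrt P\Big(\cos\frac\theta2,\sin\frac\theta2\Big),\qquad x=rV,\qquad B=\frac P{r^2},\qquad \mu=\nu r.
$$
A \emph{singular state} is a localized solution on $(0,\infty)$ such that $(\theta,x,B,a)\to(\theta_*,x_*,1,a_*)$ as $r\to0$, where
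\begin{equation}\label{fix}
a_*=\cos\theta_*=\sqrt{1/3},\qquad x_*=\sin\theta_*=\sqrt{2/3},\qquad 0<\theta_*<\pi/2.
\end{equation}
These values describe the power law of \cite{BLHH}. The state is \emph{nondegenerate} if the solutions with this behavior at $0$ meet the localized solutions transversally along it; this is made precise after Lemma \ref{sigma}. Theorem \ref{main} follows from the next two results.

\begin{thm}\label{sing}
For every sufficiently large $n$ there is a nondegenerate singular state with $n$ nodes. For these states, $V_\infty\to1$ and $Q\to\infty$ as $n\to\infty$.
\end{thm}

\begin{thm}\label{glue}
There is an integer $n_*\ge0$ such that every nondegenerate singular state, with any number $n$ of nodes, is the limit of a continuous curve of particlelike solutions with $n+n_*$ nodes. Along this curve $T(0)\to\infty$, and (\ref{spiral}) holds with independent $Z_1,Z_2$ and with the mass and energy of the singular state as center.
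\end{thm}

\subsection{Rescaling}
The point $p=(\theta,x,B,a,\mu)$ is unchanged when $r,\alpha,\beta,M$ are multiplied by a positive constant and $V,\nu$ are divided by it. From now on a dot means $r\,d/dr$ and a prime means $ar\,d/dr$. System (\ref{sys}) is equivalent to
\begin{equation}\label{aut}
\left\{
\begin{array}{ll}
\theta'=2(x-\sin\theta-\mu\cos\theta),&x'=(a-w)x,\\[4pt]
B'=2(\cos\theta-\mu\sin\theta-a)B,\qquad&a'=\frac12(1-a^2-Bx^2),\qquad\mu'=a\mu,
\end{array}
\right.
\end{equation}
with
$$
2aw=1-a^2+\Pi,\qquad \Pi=Bx(x-\sin\theta-\mu\cos\theta).
$$
We write it as $\dot p=\mathcal X(p)$ and regard $\theta$ modulo $2\pi$, except when counting nodes. The nodes are the points where $\theta\in\pi+2\pi\mathbb Z$, and there $\theta'>0$.

At $r=0$, the functions $\alpha/r$ and $V$ satisfy regular equations, while $\beta/r$ and $y/r$ satisfy equations of the form $rf_r+2f=r\cdot(\mbox{analytic})$. Hence, by the usual contraction argument (see \cite{BFM}), there is a unique regular solution with $V(0)=1$ and $B(0)=B_0>0$. We denote it by $p(r;B_0,\nu)$. It is analytic in $(B_0,\nu)$, including at $\nu=0$. For $\nu>0$, taking $\mu$ as the radial variable turns it into a solution with unit mass parameter and $V(0)=1/\nu$.

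The point $p_*=(\theta_*,x_*,1,a_*,0)$ is a zero of $\mathcal X$, at which $w=a_*$. Let $L$ be the linearization of $\mathcal X$ there. For an eigenvector with $\delta\mu=0$, $\delta\theta=x_*$ and eigenvalue $\lambda$, the equations for $\theta,x,a$ give
$$
\frac{\delta x}{x_*}=\frac{a_*(\lambda+2)}2,\qquad \delta a=\frac{\lambda(\lambda+3)}{18},\qquad \delta B=-a_*\Big(\lambda+2+\frac{\lambda(\lambda+1)(\lambda+3)}6\Big),
$$
and the equation for $B$ becomes $(\lambda^2+2\lambda)^2+3(\lambda^2+2\lambda)=24$. Since $\dot\mu=\mu$, the eigenvalues of $L$ are
$$
-1\pm i\gamma,\qquad -1-\gamma_1,\qquad -1+\gamma_1,\qquad 1,
$$
where $\gamma_1^2=(\sqrt{105}-1)/2$, so that $\gamma_1=2.150\ldots$ Thus $p_*$ has an analytic stable manifold $W^s\subset\{\mu=0\}$ of dimension $3$ and an analytic unstable manifold $W^u$ of dimension $2$. We identify the real invariant plane $E$ of the complex eigenvalues with $\mathbb C$, so that $L$ acts on it as multiplication by $-1+i\gamma$.

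By Belitskii's theorem \cite{Bel}, a smooth flow is $\mathcal C^1$ conjugate to its linearization near a hyperbolic equilibrium if $\operatorname{Re}\lambda_1\ne\operatorname{Re}\lambda_2+\operatorname{Re}\lambda_3$ for all eigenvalues with $\operatorname{Re}\lambda_2<0<\operatorname{Re}\lambda_3$. Here the sums are $0$, $\gamma_1-2$, $-\gamma_1$ and $-2$, so the theorem applies. We fix a $\mathcal C^1$ chart $(s,u)\in(E\times\mathbb R)\times\mathbb R^2$ near $p_*$, tangent to the identity, in which the flow is linear. Here $s$ is the stable and $u$ the unstable coordinate. We call $c$ the $E$-component of $s$.

Put $\Lambda=1/(aV)$. At fixed $r$ we have
$$
2\,d\Lambda\wedge dM-\tfrac12dP\wedge d\theta=r^2\varpi,\qquad\mbox{where}\quad \varpi=2x^{-2}dx\wedge da-\tfrac12dB\wedge d\theta.
$$

\begin{lem}\label{ham}
For any two solutions $Y_1,Y_2$ of the linearization of (\ref{sys}) at fixed $\nu$, the quantity $r^2\varpi(Y_1,Y_2)$ is constant. Each solution of the linearized system satisfies
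\begin{equation}\label{law}
\big(2\Lambda\,\delta M-\tfrac12P\,\delta\theta\big)_r=\delta(PV/a).
\end{equation}
The value $\varpi_*$ of $\varpi$ at $p_*$ is nondegenerate on $E$.
\end{lem}

\begin{proof}
Let $H(r,M,\Lambda,P,\theta)=P\big(\Lambda^{-1}a^{-2}-a^{-1}(r^{-1}\sin\theta+\nu\cos\theta)\big)$. Then (\ref{sys}) is the Hamiltonian system
$$
2M_r=-H_\Lambda,\qquad 2\Lambda_r=H_M,\qquad \tfrac12\theta_r=H_P,\qquad \tfrac12P_r=-H_\theta,
$$
which proves the first claim. Since $H$ is linear in $P$, the left side of (\ref{law}) equals $2\Lambda\,\delta M_r+2M_r\,\delta\Lambda$, and $2\Lambda M_r=PV/a$. Finally, the first claim at $p_*$ shows that two eigenvectors tangent to $\{\mu=0\}$ are $\varpi_*$-orthogonal unless their eigenvalues add up to $-2$. So $E$ is orthogonal to the two real ones, and $\varpi_*$ is nondegenerate on $E$ because it is nondegenerate on $\{\delta\mu=0\}$.
\end{proof}

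\begin{lem}\label{sigma}
Let a localized solution be given and let $r_2$ be large. Its value at $r_2$ lies on an analytic three-dimensional manifold of data of localized solutions without nodes in $[r_2,\infty)$. On this manifold $V_\infty$, $M_\infty$ and $\int_{r_2}^\infty PV/a\,dr$ are analytic. For variations tangent to it, $(\delta\alpha,\delta\beta)$ decays exponentially and $(\delta V,\delta M)\to(\delta V_\infty,\delta M_\infty)$.
\end{lem}

\begin{proof}
Use the norm $\sup_{r\ge r_2}e^{\sigma(r-r_2)}|(\alpha,\beta)|$ with a small fixed $\sigma>0$. The given spinor has small norm when $r_2$ is large. For every spinor of small norm, and all limits $(V_\infty,M_\infty)$ near the given ones, the equations for $M$ and $V$ can be integrated from infinity by contraction, with analytic dependence. The matrix of the Dirac equation is then uniformly close to a constant matrix with eigenvalues $\pm\sqrt{1-V_\infty^2}$. We prescribe the stable component $b$ of the spinor at $r_2$ and integrate the unstable component from infinity. This is again an analytic contraction. The map $(V_\infty,M_\infty,b)\mapsto(V(r_2),M(r_2),b)$ is $\mathcal C^1$ close to the identity, so we obtain a manifold with the stated properties. There are no nodes because $(\alpha\beta)_r<0$ where $V<1$, and $\alpha\beta\to0$.
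\end{proof}

The orbits through this manifold form a hypersurface $\Sigma$ of the five-dimensional phase space, near any point of the given orbit. A singular state lies in $W^u\cap\Sigma$, and it is nondegenerate when $W^u$ is transverse to $\Sigma$ along it.

\subsection{The massless equations}
In this subsection $\mu=0$. We put
$$
v=a-w,\qquad z=2a+w,\qquad q=Bx.
$$
Then $\Pi=q(x-\sin\theta)=(z^2-v^2-3)/3$, and (\ref{aut}) gives
\begin{gather}
\Pi'=-(a+w)\Pi+qxv,\qquad w'=qx-w(a+w),\label{wz}\\
z'=wv-\Pi=1-\tfrac14z^2-\tfrac34w^2.\label{zz}
\end{gather}
Consider the region
$$
\mathcal K=\{a>0,\ x>0,\ w>0,\ z\le2,\ 0<B\le4/3\}.
$$
(The condition $z\le2$ is a local form of the Buchdahl inequality, compare \cite{And}.) In $\mathcal K$ we have $\Pi\ge-B/4\ge-1/3$, and $\Pi\le1/3$ because $z\le 2$. The first bound gives $z\ge\sqrt2$ and, since $a(a+2w)=1+\Pi$, also $a\ge1/6$. The second gives $q(3q/4-1)\le1/3$, hence $q\le5/3$.

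By (\ref{wz}) and (\ref{zz}), an orbit can therefore leave $\mathcal K$ only through $B=4/3$, and it exists as long as it does not. On a regular orbit $w\to0$ and $z\to2$ at the center, so the same equations show that $w>0$ and $z\le2$. Thus a regular orbit lies in $\mathcal K$ as long as $B\le4/3$.

Let $g$ be the $2\pi$-periodic function equal to $\theta-\theta_*$ on $[0,\pi)$ and to $0$ on $[\pi,2\pi)$. We define
\begin{equation}\label{F}
F=x^{-1/3}\Big(1+\frac{z^2}3+a_*q\,g(\theta)\Big),\qquad F_*=F(p_*)=2x_*^{-1/3}.
\end{equation}

\begin{lem}\label{lyap}
The following properties hold in $\mathcal K$.
\begin{enumerate}
\item[(i)] $F$ is nonincreasing along orbits, and constant only on the orbit $p_*$.
\item[(ii)] If $F<F_*$, then $(x-x_*)(x_*-q)>0$.
\item[(iii)] If an orbit stays in $\mathcal K$ for all large $r$, then either $p\to p_*$ or $x\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
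Put $\hat z=z-\sqrt3$. We use $w=(z-2v)/3$ and $(x^{-1/3}q)'=2(\cos\theta-z/3)x^{-1/3}q$. For $0<\theta<\pi$ they give
\begin{align*}
x^{1/3}F'&=\tfrac19v(z^2-3)-\tfrac49zv^2-\tfrac23\hat z\,\Pi+2a_*qg\,(\cos\theta-z/3)\\
&=-\tfrac19(z+\sqrt3)(2v^2-v\hat z+2\hat z^2)+2a_*qg\,(\cos\theta-\cos\theta_*-\hat z/3).
\end{align*}
The first term is at most $-(v^2+\hat z^2)/2$. By concavity, the mean of the sine between $\theta$ and $\theta_*$ is at least $x_*/2>2/5$. Since $|g\hat z|/3\le g^2/3+\hat z^2/12$, the second term is at most $2a_*q(\hat z^2/12-g^2/15)$. With $q\le5/3$ we obtain
\begin{equation}\label{diss}
x^{1/3}F'\le-\tfrac13(v^2+\hat z^2)-\tfrac1{15}qg^2.
\end{equation}
For $\pi<\theta<2\pi$ the second term is replaced by $-2a_*\Pi<0$, so (\ref{diss}) still holds. The angle $\theta$ crosses $\pi\mathbb Z$ only upwards, and there $g$ jumps downwards. If $F$ is constant, then $v=\hat z=\Pi=0$, so $\sin\theta=x>0$, $\theta=\theta_*$ and $Bx^2=2/3$. This proves (i).

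Next, $a_*g-\sin\theta\ge-x_*$ for all $\theta$. Since $1+z^2/3=2+v^2/3+\Pi$, we get
\begin{equation}\label{low}
F\ge x^{-1/3}\big(2+q(x-x_*)\big).
\end{equation}
So $F<F_*$ implies $q(x-x_*)<2\big((x/x_*)^{1/3}-1\big)\le x_*(x-x_*)$, which is (ii).

Finally, $q(x-x_*)\ge-2/9$, so by (\ref{F}) and (\ref{low}) $x^{1/3}F$ lies between two positive constants. If $F\to0$, then $x\to\infty$. Otherwise $x$ stays between two positive constants, all derivatives are bounded, and the right side of (\ref{diss}) is integrable. Hence $v,\hat z\to0$. It follows that $a\to a_*$, $\Pi\to0$ and $a'\to0$, that is $qx\to2/3$. Then $x-\sin\theta\to0$, so $\sin\theta$ is eventually bounded away from $0$. The integrability of $qg^2$ now gives $\theta\to\theta_*$, and (iii) follows.
\end{proof}

We say that an orbit \emph{escapes} if it reaches a point of $\mathcal K$ where $F<F_*$ and $x>x_*$. By Lemma \ref{lyap}, it then satisfies $q<x_*<x$, hence $B<1$, for all larger $r$, and $x\to\infty$.

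The curve $W^u\cap\{\mu=0\}$ has two branches. Near $p_*$ both have $F<F_*$. Since the unstable eigenvector has $\delta x\neq0$, one branch, $W^u_+$, has $x>x_*$, and the other, $W^u_-$, has $x<x_*$.

\begin{lem}\label{out}
Along $W^u_+$, as $r\to\infty$, the function $j=Bx^2$ satisfies $j\to0$, $y/j\to1$ and $xj^N\to\infty$ for every $N$.
\end{lem}

\begin{proof}
The branch escapes, so $x\to\infty$ and $\Pi/j\to1$. By (\ref{wz}),
$$
\dot\Pi/\Pi=-(y+\Pi)/a^2+O(1/x)\le-\Pi+o(1),
$$
hence $\Pi\to0$. Since $\dot y=j-y$, also $y\to0$. Then $\dot\Pi/\Pi\to0$ and $\dot x/x\to1$, which gives the last claim. Finally the derivative of $y/\Pi$ is $1+o(1)-(1+o(1))y/\Pi$, so $y/\Pi\to1$.
\end{proof}

We now connect the regular center to $p_*$ by shooting. For a spiral, the connecting orbit must have a nonzero component in $E$. The symplectic structure provides this: otherwise the regular orbits could not cross $W^s$.

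\begin{lem}\label{core}
There are $B_*>0$ and arbitrarily large $r_0$ such that the curve $p_0(t)=p(r_0;B_*+t,0)$ has the following properties.
\begin{enumerate}
\item[(i)] $p_0(0)\in W^s$, and $p_0(t)$ passes from one side of $W^s$ in $\{\mu=0\}$ to the other at the isolated point $t=0$.
\item[(ii)] $c(p_0(0))\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\cos\theta-a$. From (\ref{aut}),
\begin{equation}\label{fried}
B'=2Bd,\qquad 2d'+(a+\cos\theta)d=\Big(B-\frac43\Big)x^2+3\Big(\sin\theta-\frac{2x}3\Big)^2.
\end{equation}
By Gronwall's inequality for the negative parts of $B-4/3$ and $d$, the set $\{B\ge4/3,\ d\ge0\}$ is forward invariant. The argument also applies from $r=0$ when $B_0=4/3$, because $x=O(r)$, $d$ is bounded and $a+\cos\theta\to2$.

Let $\mathcal N$ be the set of $B_0\in(0,4/3)$ whose orbit escapes before $B$ reaches $4/3$. It is open. It contains all small $B_0$, since in the limit $B_0\to0$ we have $a=1$, $w=0$, $x=r$ and $F=\frac73r^{-1/3}$. Let $B_*=\sup\mathcal N$. By continuity the orbit of $B_*$ satisfies $B\le4/3$, so it stays in $\mathcal K$. By Lemma \ref{lyap}(iii), $B<4/3$ for large $r$. By (\ref{fried}), $B$ therefore never takes the value $4/3$, not even at $r=0$. Since $B_*\notin\mathcal N$, the orbit does not escape, and so it tends to $p_*$.

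Take $r_0$ large. Let $h(t)$ be the value at $p_0(t)$ of an analytic function which defines the local stable manifold in $\{\mu=0\}$ and is positive on the side of $W^u_+$. Let $t$ be small. If $h(t)>0$, the orbit follows $W^u_+$, so $B_*+t\in\mathcal N$. If $h(t)\le0$, it either tends to $p_*$ or follows $W^u_-$ to a point with $x<x_*$, so $B_*+t\notin\mathcal N$. By the choice of $B_*$ and analyticity, $h$ vanishes at $0$ to a finite odd order. This proves (i).

Let $\Theta=\varpi(\mathcal X,\cdot)$. Along a regular orbit, $\mathcal X$ and $\partial p/\partial B_0$ solve the linearized equations, and $r^2\varpi(\mathcal X,\partial p/\partial B_0)\to0$ as $r\to0$. So Lemma \ref{ham} gives
\begin{equation}\label{leg}
\Theta(\partial_tp_0)=0\qquad\mbox{for all small }t.
\end{equation}
If $Y$ is tangent to $W^s$ at $p$, we transport $\mathcal X(p)$ and $Y$ by the flow and let $r\to\infty$ in the linearizing chart. The same lemma gives
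\begin{equation}\label{onW}
\Theta(Y)=\varpi_*\big(Lc(p),dc(Y)\big).
\end{equation}

Suppose that $c(p_0(0))=0$. By (\ref{onW}), the kernel of the nonzero form $\Theta$ at $p_0(0)$ is the tangent space of $W^s$. Then $h_t(0)=0$ by (\ref{leg}), and $h=O(t^3)$ because the order is odd. So there is an analytic curve $\tilde p(t)$ in $W^s$ with $\tilde p-p_0=O(t^3)$, and (\ref{leg}) yields $\Theta(\partial_t\tilde p)=O(t^2)$.

On the other hand, let $c_1=dc(\partial_tp_0(0))$. On the tangent space of $W^s$ at $p_0(0)$, the kernel of $dc$ is spanned by $\mathcal X$. The vector $\partial p/\partial B_0$ is not a multiple of $\mathcal X$, since their $B$-components tend to $1$ and $0$ at the center. Hence $c_1\ne0$, and (\ref{onW}) gives
$$
\Theta(\partial_t\tilde p)=t\,\varpi_*(Lc_1,c_1)+o(t).
$$
The coefficient of $t$ is not zero, because $L$ has no real eigenvector in $E$ and $\varpi_*$ is nondegenerate on $E$. This contradiction proves (ii).
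\end{proof}

We define $n_*$ as the number of nodes of the orbit $p(\cdot\,;B_*,0)$.

\subsection{Singular states with many nodes}
In this subsection $\nu=1$, so that $\mu=r$. We follow the orbits of $W^u$ which stay close to $W^u_+$ for a long time. Where $V>1$ we put
$$
k=\sqrt{V^2-1},\qquad \kappa=\frac kV,
$$
and we introduce an action $I$ and an angle $\varphi$ by
$$
\alpha=\sqrt{\frac{I(V+1)}k}\cos\frac\varphi2,\qquad \beta=\sqrt{\frac{I(V-1)}k}\sin\frac\varphi2,
$$
with $\varphi=\theta$ on $\pi\mathbb Z$. Let $j=IV^2$ and $\Omega=2rk/a$. Then (\ref{sys}) becomes
\begin{equation}\label{aa}
\left\{
\begin{array}{ll}
\dot\varphi=\Omega-b\sin\varphi,\qquad&\dot I/I=b\cos\varphi,\\[4pt]
\dot k/k=-w/(a\kappa^2),&\dot y=-y+j(1+V^{-1}\cos\varphi)/\kappa,
\end{array}
\right.
\end{equation}
where $b=(2-wV/k^2)/a$ and $2aw=y+j\kappa(1-\sin\varphi/(rk))$.

Since $1/V=\mu/x$, the functions $\varphi,\kappa,j$ extend smoothly to $\mu=0$, where they equal $\theta,1,Bx^2$. Fix a large $\varphi_0$. Near $W^u_+$, the intersection of $W^u$ with $\{\varphi=\varphi_0\}$ is a smooth curve, parametrized by the value $\mu_0$ of $\mu$. We study the corresponding solutions for small $\mu_0>0$. We put
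$$
\zeta=(\ln r,\ln k,\ln I,\ln y),
$$
we use the $\ell^1$ norm on $\mathbb R^4$, and we write $\delta=-\mu_0\,\partial/\partial\mu_0$ for the derivative \emph{at fixed $\varphi$}.

\begin{lem}\label{wkb}
Let $\eta>0$ be small enough and then $\varphi_0$ large enough. For all small $\mu_0$, the solution reaches a first point after $\varphi_0$ at which $y/(rk^3)=\eta$. Denote values at this point by the index $1$. Then $\varphi_1$ is continuous in $\mu_0$, and as $\mu_0\to0$,
\begin{equation}\label{size}
\varphi_1\to\infty,\qquad y_1\to0,\qquad I_1\le3y_1,\qquad k_1\le CI_1^2.
\end{equation}
Moreover, at this point,
\begin{equation}\label{move}
\Big|\delta\ln\frac y{rk^3}\Big|\ge|\delta\zeta|>0.
\end{equation}
\end{lem}

\begin{proof}
The constants $C$ in this proof are absolute, and $o(1)$ is a quantity which is small when $\varphi_0$ is large and then $\mu_0$ is small.

\emph{Step 1: averaging.} Put
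$$
\varrho=\frac j{y\kappa},\qquad W=\frac{y+j\kappa}{2a^2},\qquad K=1+\varrho+\frac y{\kappa^2},\qquad \varepsilon=\frac K{rk}.
$$
We work in the region $y\le1/2$, $j\le4y$, $\varepsilon\le4\eta$. There the logarithms of these four functions have bounded $\zeta$-derivatives, and the bounds in this step hold together with their $\zeta$-derivatives. By (\ref{aa}), $\dot\zeta=f(\zeta,\varphi)$ with $f=O(K)$, and $b=O(K)$. So $d\zeta/d\varphi=f/\Omega+O(\varepsilon^2)$. The mean of $f$ over $\varphi$ is
$$
\bar f=(1,\,-W/\kappa^2,\,0,\,\varrho-1).
$$
We subtract from $\zeta$ the periodic function $\Omega^{-1}\int_0^\varphi(f-\bar f)\,d\varphi=O(\varepsilon)$, in which the integral is taken at fixed $\zeta$. This leaves $r$ unchanged. Until the last lines of the proof we use the new variables, with the same names. They satisfy
\begin{equation}\label{avg}
\frac{d\zeta}{d\varphi}=\frac{\bar f}\Omega+O(\varepsilon^2),\qquad \dot\varphi=\Omega\,(1+O(\varepsilon)),\qquad\dot\zeta=\bar f+O(K\varepsilon).
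\end{equation}
By Lemma \ref{out}, at $\varphi_0$ the quantities $y$, $\varrho-1$, $\kappa-1$ and $x^{-1}j^{-20}$ are $o(1)$. Also $I\to0$ there as $\mu_0\to0$.

\emph{Step 2: bounds on the solution.} We argue by continuity, assuming that the solution is in the above region, that $y$ is less than a small absolute constant, and that $\int K\varepsilon\,dr/r\le4\eta$. Then $I$ stays within a factor $2$ of its initial value. From
$$
r\frac d{dr}\ln\frac jy\le1-\frac jy+CK\varepsilon,\qquad \frac{\dot\varrho}\varrho\ge1-\varrho-2W-CK\varepsilon
$$
we deduce, for small $\eta$,
\begin{equation}\label{jy}
j\le2y,\qquad \varrho\ge3/4,\qquad W\ge j/4.
\end{equation}

Call \emph{first zone} the interval up to the first point where $\kappa=j^2$. There $K\le C\kappa^{-2}\le Cj^{-4}$ and $K\varepsilon\le Cx^{-1}j^{-10}$. The logarithmic derivative of $xj^{20}$ is $1-41W+O(K\varepsilon)\ge1/2$. Hence $x^{-1}j^{-20}$ and its integral with respect to $dr/r$ are $o(1)$. The zone ends at a finite $r$, because $W\ge I/4$.

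In the \emph{second zone}, which follows it, $k\le CI^2$ and $y\ge I/2$. So $K=(1+o(1))y/\kappa^2$ and $\varepsilon=(1+o(1))y/(rk^3)$. The logarithmic derivative of $y/(rk^3)$ is
$$
3W/\kappa^2+\varrho-2+O(K\varepsilon)\ge K.
$$
Thus $y/(rk^3)$ reaches the value $2\eta$, and up to that point $\int K\varepsilon\,dr/r\le3\eta$.

It remains to bound $y$. Where $V\ge2$, (\ref{jy}) gives $y\le2j=o(1)$. In both zones $K\varepsilon$ is small compared with $W/\kappa^2$, so $-\dot k\ge y/(4\kappa)$. Where $V\le2$ we therefore have
$$
r\frac d{dr}y^2\le\frac{2yj}\kappa+CK\varepsilon y^2\le-CI\dot k+CK\varepsilon y^2,
$$
and so $y\le C\sqrt I$. This closes the continuity argument.

\emph{Step 3: the variation in the first zone.} We decompose
$$
\delta\zeta=(R,0,J,Y)-\frac D\Omega\bar f.
$$
For the averaged system, $R,J,Y,D$ are the variations of $\ln r,\ln I,\ln y,\varphi$ at fixed $k$. The corresponding variation of $\ln W$ is
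$$
S=\Big(1-\vartheta+\frac y{a^2}\Big)Y+\vartheta J,\qquad \vartheta=\frac{j\kappa}{y+j\kappa}\in(0,1).
$$
We differentiate the first equation of (\ref{avg}). Its second component determines $dD/d\varphi$, and we find
\begin{equation}\label{var}
\dot J=0,\quad \dot R=-S,\quad \dot Y=\varrho(J-Y)-(\varrho-1)S,\quad \frac{dD}{d\varphi}=R-S+\frac{yY}{2a^2},
\end{equation}
up to errors bounded by $Cj^{-1}K\varepsilon\,(|R|+|J|+|Y|+K|D|/\Omega)$. Suppose for the moment that
\begin{equation}\label{boot}
|R|+|J|+|Y|+|D|/\Omega\le j^{-4}.
\end{equation}
Then the errors are $O(x^{-1}j^{-20})$, so they and their integrals are $o(1)$.

At $\varphi_0$ the quantities $x,j,y,\kappa$ are smooth in $\mu_0$ up to $\mu_0=0$. Hence $\delta\zeta=(-1,1,-2,0)+o(1)$ there. With the index $0$ for initial values, this means
$$
\frac{D_0}{\Omega_0}=\frac{1+o(1)}{W_0},\quad R_0=\frac{1+o(1)}{W_0},\quad J_0=-2+o(1),\quad Y_0=\frac{o(1)}{W_0}.
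$$
So $J=-2+o(1)$ throughout. The equation for $Y$ reads $\dot Y=c_1J-c_2Y$, where by (\ref{jy})
$$
\tfrac34\le c_1=\varrho(1-\vartheta)+\vartheta\le\tfrac43\varrho,\qquad c_2=\varrho+(\varrho-1)(1-\vartheta+y/a^2)\ge\tfrac12\varrho.
$$
Consequently
$$
-C-|Y_0|(r/\mu_0)^{-3/8}\le Y\le|Y_0|(r/\mu_0)^{-3/8}.
$$
It follows from (\ref{var}) that $R\ge R_0-C|Y_0|-1$ and that $dD/d\varphi\ge1$.

For the upper bounds, the derivative of $1/j$ with respect to $\ln r$ is at least $1/2-o(1)$. So $\ln(r/\mu_0)\le C/j$, and therefore
\begin{equation}\label{RJY}
|R|+|J|+|Y|\le C/j.
\end{equation}
Since $\dot x/x\ge1/2$, we have $\varphi-\varphi_0\le Cx$. Thus $D\le Cx/j\le Cj^{-3}\Omega$, and (\ref{boot}) holds throughout the zone by continuity.

Finally, $k$ decreases, so $\Omega/r$ is nonincreasing up to a bounded factor. Hence $dD/d\varphi\ge1$ implies $D\ge\Omega/C$. At the end of the zone $\kappa=j^2$, so
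$$
\delta\ln k=\frac{DW}{\Omega\kappa^2}\ge\frac1{Cj^3}.
$$
There we also have $(1+\varrho)\kappa^2/W\le Cj$. Together with (\ref{RJY}), this shows that
$$
N:=|\delta\ln r|+|\delta\ln I|+|\delta\ln y|\le Cj\,\delta\ln k
$$
at that point.

\emph{Step 4: the variation in the second zone.} Put $G=y/(4rk^3)$. By Step 2, the first equation of (\ref{avg}) now reads $d\zeta/d\varphi=(0,-G,0,0)+O(\eta G)$, and the error bound holds with its first $\zeta$-derivatives. Therefore
$$
\frac d{d\varphi}\,\delta\ln k\ge G\,(3\,\delta\ln k-N-C\eta|\delta\zeta|),\qquad \frac{dN}{d\varphi}\le C\eta G|\delta\zeta|.
$$
For small $\eta$, the cone $N\le\frac1{10}\,\delta\ln k$ is thus invariant, and $\delta\ln k$ increases in it.

We return to the original variables. This changes $\zeta$ by $O(\eta)$ and $\delta\zeta$ by $O(\eta)|\delta\zeta|$. So $N\le\frac15\,\delta\ln k$, which implies (\ref{move}). By (\ref{aa}), the original $y/(rk^3)$ has a positive derivative in the second zone, so $\varphi_1$ is continuous in $\mu_0$. It tends to infinity because the solution converges to $W^u_+$ on bounded intervals of $\varphi$. The other bounds in (\ref{size}) were obtained in Step 2.
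\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
We fix $\eta$ and $\varphi_0$ as in Lemma \ref{wkb}. Constants may now depend on them, and $o(1)$ refers to $\mu_0\to0$. Beyond $r_1$ we use the variables
$$
X=k_1\int_{r_1}^r\frac{dr}a,\qquad U=\frac{V^2-1}{k_1^2},\qquad \xi=\ln\frac r{r_1},\qquad \chi=\ln\frac M{M_1},
$$
and we write $\alpha=\sqrt{I_1(V_1+1)/k_1}\;u_1$, $\beta=\sqrt{I_1(V_1-1)/k_1}\;u_2$. With
$$
\lambda=\frac{V+1}{V_1+1},\qquad \iota=\frac1{k_1r},\qquad \eta_1=\frac{y_1}{r_1k_1^3}=\eta,
$$
system (\ref{sys}) takes the form
\begin{equation}\label{edge}
\left\{
\begin{array}{l}
\partial_Xu_1=\iota u_1-\lambda u_2,\qquad \partial_Xu_2=\lambda^{-1}Uu_1-\iota u_2,\qquad \partial_X\xi=a\iota,\\[5pt]
\partial_X\chi=\dfrac{I_1}{k_1^2r_1y_1}\,aV^2e^{-\chi}\big((V_1+1)u_1^2+(V_1-1)u_2^2\big),\\[10pt]
\partial_XU=-\dfrac{\eta_1V^2}{a}\Big(e^{\chi-2\xi}+\dfrac{I_1k_1}{y_1}Ve^{-\xi}\big(\lambda^{-1}Uu_1^2+\lambda u_2^2-2\iota u_1u_2\big)\Big).
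\end{array}
\right.
\end{equation}
Here $V^2=1+k_1^2U$ and $a^2=1-y_1e^{\chi-\xi}$. At $X=0$ we have $U=1$, $\xi=\chi=0$ and $(u_1,u_2)=(\cos\frac{\varphi_1}2,\sin\frac{\varphi_1}2)$. By (\ref{size}), the parameters
\begin{equation}\label{par}
k_1,\qquad y_1,\qquad \frac1{k_1r_1},\qquad \frac{I_1}{k_1^2r_1y_1},\qquad \frac{I_1k_1}{y_1}
\end{equation}
tend to zero, and so does $1/(k_1^2r_1)$. On bounded intervals, (\ref{edge}) is therefore a regular perturbation of the Airy system
\begin{equation}\label{airy}
\partial_Xu_1=-u_2,\qquad \partial_Xu_2=(1-\eta X)u_1.
\end{equation}

\emph{Existence.} Let $\psi$ be the polar angle of the decaying solution of (\ref{airy}), chosen so that $\psi\to\pi/2$ as $X\to\infty$. The solutions with initial angles $\psi(0)-1/2$ and $\psi(0)+1/2$ grow, and their angles eventually lie in $(-\pi/2,0)$ and $(\pi/2,\pi)$ respectively. Fix $X_1\ge6/\eta$ at which this holds. For large $n$, Lemma \ref{wkb} provides an interval $\mathcal I_n$ of parameters $\mu_0$ which is mapped by $\varphi_1$ onto $2\pi n+2\psi(0)+[-1,1]$, endpoints to endpoints. These intervals tend to $0$. At one endpoint $\theta(X_1)<2\pi n$, and at the other $\theta(X_1)>2\pi n+\pi$.

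For $X\ge X_1$ consider the strip
\begin{equation}\label{strip}
\arccos V\le\theta-2\pi n\le\arccos(V-k_1^2).
\end{equation}
Suppose that the solution is in the strip, with $-CX\le U\le-4$, $V\ge1/2$ and $\chi\le1$. Then $\lambda u_2/u_1=(V+1)k_1^{-1}\tan(\theta/2)$ lies between $\sqrt{|U|}\ge2$ and $C\sqrt X$. Hence $|u_1|$ decreases, and
\begin{equation}\label{decay}
|u_1|\le Ce^{-X},\qquad |u_2|\le C\sqrt X\,|u_1|.
\end{equation}
Inserting this in (\ref{edge}), and using $e^\xi\le1+o(1)X$, we get $\chi=o(1)$, $\Pi=o(1)y$ and $-2\eta\le\partial_XU<0$. Since $y\le2y_1r_1/r$, the equation for $V$ in (\ref{sys}) gives $V=1+o(1)$. So the assumed bounds persist, and the solution exists as long as it remains in the strip.

Now
$$
a(V-\cos\theta)_r=aV_r+2\sin\theta\,\Big(V-\cos\theta-\frac{\sin\theta}r\Big).
$$
This is negative on the lower side of the strip. It is positive on the upper side, because $aV_r\ge-2\eta k_1^3$, $\sin\theta\ge2k_1$ and $1/r=o(k_1^2)$. Consider the parameters in $\mathcal I_n$ for which the solution is below the strip at $X_1$ or later leaves it downwards, and those for which it is above it or leaves it upwards. These two sets are disjoint, relatively open and nonempty. Hence some parameter belongs to neither. Its solution satisfies (\ref{strip}) for all $X\ge X_1$, so it is a singular state with $n$ nodes. It has $V_\infty=1+o(1)$, and $Q\ge I_1/(Ck_1^2)\to\infty$ by (\ref{size}).

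\emph{Nondegeneracy.} We differentiate (\ref{edge}) with respect to the parameter at this state, keeping the angle $\varphi_1$ fixed and letting $\eta_1$ vary. We denote this derivative at fixed $X$ by $\delta$ again, and normalize it by $|\delta\zeta_1|=1$. The initial data of (\ref{edge}) do not vary, the logarithms of the parameters (\ref{par}) have bounded variations, and $\eta\le|\delta\eta_1|\le C$ by (\ref{move}). Let
$$
\mathcal W=u_1\delta u_2-u_2\delta u_1,\qquad \mathcal M(X)=1+\sup_{0\le t\le X}e^{-t}\big(|\delta U|+|\delta\xi|+|\delta\chi|\big)(t).
$$
All variations are bounded on $[0,X_1]$. The variations of $V,\lambda,\iota,a$ are $o(1)e^X\mathcal M$, and
\begin{equation}\label{wron}
\partial_X\mathcal W=\delta(U/\lambda)\,u_1^2+\delta\lambda\,u_2^2-2\,\delta\iota\,u_1u_2.
\end{equation}
So $|\mathcal W|\le C\mathcal M$ by (\ref{decay}). For $X\ge X_1$,
$$
\partial_X\,\delta\ln|u_1|=\delta\iota-\delta\lambda\,\frac{u_2}{u_1}-\frac{\lambda\mathcal W}{u_1^2}.
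$$
Since $|u_1|$ decreases, this gives $|\delta(u_1^2)|\le CX\mathcal M$. With $\delta(u_2/u_1)=\mathcal W/u_1^2$ we also get $|\delta(u_1u_2)|+|\delta(u_2^2)|\le CX^2\mathcal M$. The equations for $\xi$ and $\chi$, and then the equation for $U$, now yield
$$
|\delta\xi|+|\delta\chi|+|\delta U+X\delta\eta_1|\le o(1)\,e^X\mathcal M.
$$
Thus $\mathcal M$ is bounded. Integrating (\ref{wron}), we obtain
$$
\lim_{X\to\infty}\mathcal W=-\delta\eta_1\int_0^\infty Xu_1^2\,dX+o(1).
$$
The integral is bounded below by a positive constant, by comparison with (\ref{airy}) on $[0,1]$. So the limit is not zero for large $n$.

If $W^u$ were tangent to $\Sigma$, the variation of $(\alpha,\beta)$ at fixed $r$ would decay, by Lemma \ref{sigma}. Passing from fixed $r$ to fixed $X$, and varying the normalization of $u_1,u_2$, changes $\mathcal W$ only by terms bounded by a polynomial times $e^Xu_1^2$. Hence $\mathcal W$ would tend to zero. This shows that the state is nondegenerate.
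\end{proof}

\subsection{Branches generated by singular states}
We now join the regular core of Lemma \ref{core} to a nondegenerate singular state, which we denote by $\bar p(r)$.

\begin{proof}[Proof of Theorem \ref{glue}]
\emph{The curve.} In the linearizing chart take a small box $\{|s|\le\rho,\ |u|\le\rho\}$, with norms for which $|s|$ decreases and $|u|$ increases along the flow. The part of the circle $\{s=0,\ |u|=\rho\}$ where $\mu\ge0$ is an arc $\Gamma$, whose endpoints lie on $W^u_+$ and $W^u_-$. The singular state crosses $\Gamma$ at an interior point $\bar p(\bar r)$. Let $\phi$ be the angular coordinate of $u$ near $\Gamma$. By nondegeneracy, $\Sigma\cap\{|u|=\rho\}$ is near $\bar p(\bar r)$ a graph $\phi=\phi_\Sigma(s)$.

Choose $r_0$ in Lemma \ref{core} so that $p_0(0)$ is inside the box. For small $(t,\nu)\ne(0,0)$ with $\nu\ge0$, the point $p(r_0;B_*+t,\nu)$ lies in the box but not on the local stable manifold. So its orbit leaves through $|u|=\rho$. The exit point is continuous in $(t,\nu)$, and its distance to $\Gamma$ tends to $0$ as $(t,\nu)\to0$. For $\nu=0$ it tends to one or the other endpoint of $\Gamma$, according to the sign of $t$.

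Thus the value of $\phi-\phi_\Sigma(s)$ at the exit point is a continuous function on a small punctured half-disc, with opposite signs on the two halves of the axis $\nu=0$. Its degree on each half-circle is $\pm1$. By the Leray-Schauder continuation principle \cite{LS}, its zero set has a connected component which accumulates at the origin. The zero set lies in $\{\nu>0\}$, and by Lemma \ref{sigma} it is locally given by an analytic equation. It therefore has a locally finite triangulation \cite{Loj}, and the component contains a continuous path tending to the origin.

The solutions on this path are regular at the center and lie on $\Sigma$, so they are particlelike. They follow first the orbit $p(\cdot\,;B_*,0)$ and then $\bar p$, so they have $n+n_*$ nodes. We rescale them to unit mass parameter and denote them by $p(r)$. Then $V(0)=1/\nu\to\infty$, and $p(r)\to\bar p(r)$ locally uniformly.

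\emph{The expansion.} The point $p(\nu r_0)$ tends to $p_0(0)$, and the flow is linear in the chart for $\nu r_0\le r\le\bar r$. The real stable eigenvalue is less than $-1$. Hence, by Lemma \ref{core}(ii),
$$
s(p(\bar r))=c_\nu+o(\nu),\qquad c_\nu=c_0\,\nu^{1-i\gamma}\in E,
$$
with a constant $c_0\ne0$. By nondegeneracy, $\Sigma\cap\{\mu=\bar r\}$ is locally a $\mathcal C^1$ graph $u=u_\Sigma(s)$. For $c\in E$, let $Y_c(r)$ be the solution of the linearized equations along $\bar p$ whose chart components at $\bar r$ are $(c,du_\Sigma(0)c)$. It is tangent to $\Sigma$, it has $\delta\mu=0$, and
\begin{equation}\label{Yc}
Y_c(r)=(r/\bar r)^{-1+i\gamma}c+o(1/r)\qquad\mbox{as }r\to0.
\end{equation}
Since the chart is $\mathcal C^1$, we have
\begin{gather*}
p(r)-\bar p(r)=Y_{c_\nu}(r)+o(\nu)\quad\mbox{for each fixed }r,\\
|p(r)-\bar p(r)|\le C\nu/r\quad\mbox{for }\nu r_0\le r\le\bar r.
\end{gather*}
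Let $\delta Q(c)$, $\delta V_\infty(c)$, $\delta M_\infty(c)$ be the variations given by $Y_c$; they are real linear in $c$. The integrand of $Q$ is $rBx/a$, and the region $r\le\nu r_0$ contributes $O(\nu^2)$. By dominated convergence on $(0,\bar r)$, and by Lemma \ref{sigma} for large $r$,
\begin{equation}\label{QV}
(Q,V_\infty)=(\bar Q,\bar V_\infty)+(\delta Q,\delta V_\infty)(c_\nu)+o(\nu).
\end{equation}

It remains to show that the linear map in (\ref{QV}) is invertible. By Lemma \ref{ham} and (\ref{Yc}), the constant $r^2\varpi(Y_1,Y_i)$ equals $\bar r^2\varpi_*(1,i)\ne0$. As $r\to\infty$, the term $dP\wedge d\theta=4\,d\alpha\wedge d\beta$ disappears and $\Lambda\to1/V_\infty$. Hence $\delta V_\infty$ and $\delta M_\infty$ are independent linear forms on $E$. Next we integrate (\ref{law}). The boundary term at the center is $O(r)$ by (\ref{Yc}), so
$$
\delta Q=2\,\delta M_\infty/\bar V_\infty.
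$$
Thus $\delta Q$ and $\delta V_\infty$ are independent too.

By (\ref{back}), $(Q,V_\infty)\mapsto(m,\omega)$ is a diffeomorphism and $\nu=1/(V_\infty T(0))$. Therefore (\ref{QV}) is the expansion (\ref{spiral}), with linearly independent $Z_1,Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{glue} to the singular state with $n-n_*$ nodes given by Theorem \ref{sing}, and we use (\ref{back}) and (\ref{fix}). The first components of $Z_1$ and $Z_2$ do not both vanish. So, by (\ref{spiral}), the curve contains infinitely many arcs, with disjoint ranges of $T(0)$, on each of which $m-m_n$ changes sign. On each of them $m$ takes all values in a neighborhood of $m_n$. This proves the assertions on the number of solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} H. Andr\'easson, \emph{Sharp bounds on $2m/r$ of general spherically symmetric static objects}, J. Differential Equations \textbf{245} (2008), 2243--2266.

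\bibitem{BLHH} D. Bakucz Can\'ario, S. Lloyd, K. Horne, C. A. Hooley, \emph{Infinite-redshift localized states of Dirac fermions under Einsteinian gravity}, Phys. Rev. D \textbf{102} (2020), 084049.

\bibitem{Bel} G. R. Belitskii, \emph{Equivalence and normal forms of germs of smooth mappings}, Russian Math. Surveys \textbf{33} (1978), 107--177.

\bibitem{Bird} E. J. Bird, \emph{A proof of existence of particle-like solutions of Einstein Dirac equations}, Ph.D. thesis, University of Michigan, 2005.

\bibitem{BW} P. Bizo\'n, A. Wasserman, \emph{On existence of mini-boson stars}, Comm. Math. Phys. \textbf{215} (2000), 357--373.

\bibitem{BFM} P. Breitenlohner, P. Forg\'acs, D. Maison, \emph{Static spherically symmetric solutions of the Einstein-Yang-Mills equations}, Comm. Math. Phys. \textbf{163} (1994), 141--172.

\bibitem{FSY} F. Finster, J. Smoller, S.-T. Yau, \emph{Particlelike solutions of the Einstein-Dirac equations}, Phys. Rev. D \textbf{59} (1999), 104020.

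\bibitem{FLP} R. Friedberg, T. D. Lee, Y. Pang, \emph{Mini-soliton stars}, Phys. Rev. D \textbf{35} (1987), 3640--3657.

\bibitem{HRU} J. M. Heinzle, N. R\"ohr, C. Uggla, \emph{Dynamical systems approach to relativistic spherically symmetric static perfect fluid models}, Class. Quantum Grav. \textbf{20} (2003), 4567--4586.

\bibitem{LHHD} P. E. D. Leith, C. A. Hooley, K. Horne, D. G. Dritschel, \emph{Fermion self-trapping in the optical geometry of Einstein-Dirac solitons}, Phys. Rev. D \textbf{101} (2020), 106012.

\bibitem{LS} J. Leray, J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. \textbf{51} (1934), 45--78.

\bibitem{Loj} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 449--474.

\bibitem{Makino} T. Makino, \emph{On the spiral structure of the $(R,M)$-diagram for a stellar model of the Tolman-Oppenheimer-Volkoff equation}, Funkcial. Ekvac. \textbf{43} (2000), 471--489.

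\bibitem{RN} S. Rota Nodari, \emph{Perturbation method for particle-like solutions of the Einstein-Dirac equations}, Ann. Henri Poincar\'e \textbf{10} (2010), 1377--1393.

\bibitem{Stuart} D. Stuart, \emph{Existence and Newtonian limit of nonlinear bound states in the Einstein-Dirac system}, J. Math. Phys. \textbf{51} (2010), 032501.

\end{thebibliography}

\end{document}
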